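\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\FP}{\mathbb{FP}}
\newcommand{\madm}{m_{\mathrm{ADM}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[The topology of exterior regions]{The topology of exterior regions and near-equality in the Penrose Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An exterior region is an asymptotically flat manifold of nonnegative scalar curvature, with empty or minimal boundary, whose interior contains no closed minimal hypersurface. In dimension three it must be $\R^3$ with finitely many balls removed. We prove that in every dimension $n\ge5$ a closed manifold is the compactification of an exterior region without boundary if and only if it is simply connected and admits positive scalar curvature. In the presence of a horizon the second condition disappears. For spherical horizons, and for many others, every simply connected manifold occurs, with scalar-flat metrics that come arbitrarily close to equality in the Penrose Inequality. This is a converse to topological censorship. It also determines which manifolds can take the place of the cylinder that Lee and Sormani append to Schwarzschild space.
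\end{abstract}

\maketitle

\section{Introduction}

Consider a complete asymptotically flat manifold $(M^n,g)$ with nonnegative scalar curvature and outermost minimal boundary. The Riemannian Penrose Inequality bounds its ADM mass from below:
\begin{equation}\label{penrose}
\madm\ \ge\ m_0:=\frac12\left(\frac{|\partial M|}{\omega_{n-1}}\right)^{\frac{n-2}{n-1}},
\end{equation}
where $\omega_{n-1}$ is the area of the unit $(n-1)$-sphere. Only Schwarzschild space gives equality. The inequality is due to G.\ Huisken and T.\ Ilmanen \cite{HI} and H.\ Bray \cite{Bray} for $n=3$, to Bray and D.\ Lee \cite{BL} for $n\le7$, and to Y.\ Bi and J.\ Zhu \cite{BZ} in general.

Lee and C.\ Sormani \cite{LS} asked what $M$ can look like when $\madm\le(1+\delta)m_0$ with $\delta$ small. In rotational symmetry they proved that $M$ is Lipschitz close to a Schwarzschild space with a round cylinder appended to its horizon. Without symmetry, C.\ Dong \cite{Dong} showed for $n=3$ that $M$ is close to Schwarzschild space once a neck and a set of small boundary area have been cut away. See \cite{DS,WZ} for the corresponding results on the Positive Mass Theorem. The neck need not be round, as the constructions of C.\ Mantoulidis and R.\ Schoen \cite{MS}, A.\ Cabrera Pacheco and P.\ Miao \cite{CM}, and C.\ Li and Mantoulidis \cite{LiM} show. In those examples with outermost boundary it is still a cylinder topologically.

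Here we ask which manifolds can occur, near equality or at all.

\begin{defn}\label{def-ext}
An \emph{exterior region} is a complete connected asymptotically flat manifold $M^n$ with one end and scalar curvature $R\ge0$, whose boundary is compact, minimal and possibly empty, and whose interior contains no closed minimal hypersurface. We call $\partial M$ the \emph{horizon}. The \emph{compactification} of $M$ is the compact smooth manifold obtained by adding a point at infinity, using inversion in the asymptotically flat chart.
\end{defn}

Closed minimal hypersurfaces may be immersed or singular here. That is, we exclude all nonzero stationary integral $(n-1)$-varifolds with compact support in the interior.

For $n=3$, the work of W.\ Meeks, L.\ Simon and S.-T.\ Yau \cite{MSY} implies that an exterior region is $\R^3$ minus finitely many balls \cite[Lemma 4.1]{HI}. In higher dimensions two restrictions are known. First, the compactification is simply connected. This is the initial data form of topological censorship \cite{FSW,EGP}; see also \cite{Gromov}. Second, it carries a metric of positive scalar curvature \cite{ADGP}. Our first theorem says that in the absence of a horizon there is no other restriction. Recall that a closed simply connected manifold $X$ of dimension at least five admits positive scalar curvature exactly when it is not spin, or it is spin and its index invariant $\alpha(X)\in KO_n$ vanishes \cite{GL,Stolz}.

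\begin{thm}\label{thm-closed}
Let $X$ be a closed connected manifold of dimension $n\ge5$. The following are equivalent.
\begin{enumerate}
\item $X$ is the compactification of an exterior region.
\item $X$ is the compactification of a scalar-flat exterior region.
\item $X$ is simply connected, and $\alpha(X)=0$ if $X$ is spin.
\end{enumerate}
For $n=4$ the same holds with $X$ taken up to homeomorphism.
\end{thm}

When there is a horizon, only simple connectivity survives.

\begin{thm}\label{thm-horizon}
Let $W$ be a compact connected manifold of dimension $n\ge5$ with nonempty boundary $\Sigma$. Assume that $\Sigma$ also bounds some compact manifold built from handles of index at most $n-3$. The following are equivalent.
\begin{enumerate}
\item $W$ is the compactification of an exterior region.
\item For every $\delta>0$, $W$ is the compactification of a scalar-flat exterior region with $\madm\le(1+\delta)m_0$.
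\item $W$ is simply connected.
\end{enumerate}
\end{thm}

The assumption concerns $\Sigma$ alone. It holds for spheres, for $S^1\times S^{n-2}$, for $S^2\times Y$ with $Y$ arbitrary, and for disjoint unions of these. In particular, every closed simply connected manifold with two balls removed can serve as the neck between a spherical horizon and a Schwarzschild end. The index invariant returns if the horizon is required to be round.

\begin{thm}\label{thm-round}
Let $X$ be a closed connected manifold of dimension $n\ge5$. Then $X$ is obtained from an exterior region with round spherical horizon, by compactifying and attaching a round hemisphere, if and only if it satisfies condition (3) of Theorem \ref{thm-closed}. In that case, for every $\delta>0$, the exterior region can be chosen to be Schwarzschild outside a compact set and to satisfy $\madm\le(1+\delta)m_0$.
\end{thm}

The natural tool for such statements is Gromov--Lawson surgery \cite{GL}, but each surgery creates a thin tube, and the tube carries a closed minimal hypersurface that hides the new topology. We therefore carry along a function with mean convex level sets, which excludes minimal hypersurfaces, and show that it survives surgery on spheres of positive dimension. Such functions were studied without curvature conditions by M.\ Gromov \cite{Gromov}, following H.\ B.\ Lawson and M.-L.\ Michelsohn \cite{LM}. We then construct them on generators of the bordism groups. For Theorem \ref{thm-horizon} we also need to perform surgery on the horizon at an arbitrarily small cost in area.

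The closest earlier construction is that of M.\ Dahl and E.\ Larsson \cite{DL}, who realize the boundary of a tube around a submanifold of $\R^n$ of codimension at least three as an outermost horizon. Proposition \ref{prop-tube} is a version of their theorem in a general background, with a different proof. The collars in Lemma \ref{lem-stack} come from \cite{MS}. Our treatment of projective plane bundles resembles their use by J.\ Ebert and M.\ Wiemeler \cite{EW} in the study of spaces of metrics.

Section \ref{sec-basic} collects the basic facts and Section \ref{sec-vacuum} produces scalar-flat metrics. Theorems \ref{thm-closed} and \ref{thm-round} are proven in Section \ref{sec-interior}, and Theorem \ref{thm-horizon} in Section \ref{sec-horizon}. The last section contains examples and open problems.

\section{Basic facts about exterior regions}\label{sec-basic}

Throughout, $n\ge4$ and $a_n=4(n-1)/(n-2)$. Two metrics of positive scalar curvature are \emph{isotopic} if they are joined by a path of such metrics. The mean curvature $H$ of a level set is taken in the direction of the gradient, so that Euclidean spheres have $H>0$ as level sets of $|x|$.

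\subsection{Necessary conditions}
We recall why the known restrictions hold in all dimensions.

\begin{lem}\label{lem-nec}
The compactification of an exterior region $M$ is simply connected. If the horizon is empty, or is a round sphere to which we attach a hemisphere, then the resulting closed manifold $X$ admits positive scalar curvature.
\end{lem}

\begin{proof}
If $\pi_1(M)\ne1$, a far out part of the end has at least two lifts to the universal cover $\tilde M$. Minimize perimeter, counting any part on $\partial\tilde M$, among sets that contain one lift and miss the others. Large coordinate spheres are strictly mean convex and serve as barriers. By the strong maximum principle, each component of the boundary of the minimizer either lies in $\partial\tilde M$ or is a minimal hypersurface in the interior. The second case occurs because the interior is connected. This hypersurface is compact, by the monotonicity formula and the bounded geometry of $\tilde M$. Its projection to $M$ contradicts Definition \ref{def-ext}.

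For the second claim, attach the hemisphere if there is a horizon. Both sides of the seam are minimal, so we may smooth it as in \cite{Miao}. Also cut off the metric to be Euclidean very far out. These changes can be made small in $C^0$, with the negative part of $R$ small in $L^{n/2}$. The Sobolev inequality then gives $\int a_n|\nabla u|^2+Ru^2\ge c\|u\|_{2n/(n-2)}^2$ for compactly supported $u$, with $c>0$. The conformal class now extends smoothly to $X$, and its Yamabe constant is positive because a point has zero capacity.
\end{proof}

\subsection{Mean convex functions}
Let $P$ denote a hyperplane in a tangent space. A smooth function $f$ is \emph{strictly mean convex} at a point if $\tr_P\Hess f>0$ for every $P\subset\ker df$ there. At a regular point this says that the level set has $H>0$. We call $f$ \emph{$(n-1)$-convex} if $\tr_P\Hess f>0$ for all $P$. If $f$ is strictly mean convex on a compact set, then by compactness there is a constant $C$ with
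\begin{equation}\label{convexify}
\tr_P\Hess f+C\,\big|df|_P\big|^2>0\qquad\text{for all }P
\end{equation}
over that set, so $e^{Cf}$ is $(n-1)$-convex there. Under a conformal change $\tilde g=e^{2\varphi}g$ we have, for $P\subset\ker df$,
\begin{equation}\label{conformal}
e^{2\varphi}\,\tr^{\tilde g}_P\Hess^{\tilde g}f=\tr_P\Hess f+(n-1)\langle\nabla\varphi,\nabla f\rangle .
\end{equation}

\begin{lem}\label{lem-max}
Suppose that $f$ vanishes on $\partial M$, and is positive and strictly mean convex in the interior. Then a compactly supported $(n-1)$-varifold that is stationary in the interior is supported in $\partial M$.
\end{lem}

\begin{proof}
Fix $s>0$ and choose $C$ so that \eqref{convexify} holds on the part of the support where $f\ge s$. Let $\psi(t)=0$ for $t\le s$ and $\psi'(t)=\exp(Ct-\frac1{t-s})$ for $t>s$, so that $\psi''\ge C\psi'$. On the support, $\tr_P\Hess\psi(f)$ is positive where $f>s$ and zero elsewhere. Its integral against the varifold vanishes by stationarity, so the support misses $\{f>s\}$.
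\end{proof}

\subsection{Bending}
Let $g=dr^2+g_r$, and let $R_r$ and $H_r$ be the scalar and mean curvatures of the level sets of $r$. For a nondecreasing function $r(z)$, the level sets of $z$ in the metric $dz^2+g_{r(z)}$ have mean curvature $r'H_r$. Applying $R=R_r-2\partial_rH_r-H_r^2-|A_r|^2$ to both metrics, where $A_r$ is the second fundamental form, we find that the new scalar curvature is
\begin{equation}\label{bend}
\hat R=(1-r'^2)R_r+r'^2R-2r''H_r .
\end{equation}
The next lemma is a form of the bending argument of \cite{GL}.

\begin{lem}\label{lem-bend}
Given $c,\Lambda,R_0,r_*>0$, the following holds for all sufficiently small $\sigma>0$. Suppose that for $\sigma<r\le r_*$,
\[
R\ge R_0,\qquad 0\le H_r\le\Lambda/r,\qquad R_r\ge R_0+cH_r/r .
\]
Then there is a smooth convex function $r(z)$, equal to $2\sigma$ for $z\le0$ and of slope one where $r\ge 2r_*/3$, for which $\hat R\ge R_0/2$.
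\end{lem}

\begin{proof}
Let $\xi$ be smooth, with $\xi=0$ on $(-\infty,0]$, $0<\xi<1$ on $(0,1)$ and $\xi=1$ on $[1,\infty)$. Solve
\[
2rr''=c\,\xi(z/\sigma)(1-r'^2),\qquad r=2\sigma\ \text{ for }z\le0 .
\]
Regard $\mu=1-r'^2\in(0,1]$ as a function of $r$. Then $2r''=-d\mu/dr\le c\mu/r$, and by scaling $\mu=C(\sigma/r)^c$ for $z\ge\sigma$, with $C$ independent of $\sigma$. Multiply $\mu$ by a fixed cutoff that decreases from $1$ to $0$ on $[r_*/3,2r_*/3]$, and redefine $r(z)$ accordingly. On this interval $2r''\le c\mu/r+O(\sigma^c)$. Now \eqref{bend} gives $\hat R\ge R_0-O(\sigma^c)$.
\end{proof}

\subsection{Necks}

\begin{defn}\label{def-neck}
A \emph{neck} is a compact connected Riemannian $n$-manifold $V$ with $R>0$, together with a smooth function $f$. Its boundary consists of a connected nonempty \emph{top} $\partial_+V$ and a possibly empty \emph{bottom} $\partial_-V$. We require the following.
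\begin{enumerate}
\item Near each boundary component the metric is a product, and $f$ is a function of the normal coordinate with nonzero derivative. Its gradient points outward on the top and inward on the bottom.
\item At regular points of $f$ the level sets have $H\ge0$.
\item At critical points $f$ is $(n-1)$-convex.
\end{enumerate}
\end{defn}

By (3), $f$ attains its maximum only on the top. After lowering $f$ in a collar of the bottom and adding a constant, we may always assume that $f$ vanishes on the bottom and is positive elsewhere. A round cylinder is a neck. So is a disc with a \emph{torpedo metric}, by which we mean $dx^2+b(x)^2g_{S^{n-1}}$ with $b$ concave, $b=\sin x$ near $0$, and $b$ constant near the boundary.

\begin{lem}\label{lem-stack}
Let $V_1$ and $V_2$ be necks. Suppose that $\partial_+V_1$ is identified with a component of $\partial_-V_2$, and that the two metrics on it are isotopic. Rescale $V_1$ so that their areas agree. Then $V_1\cup V_2$ is a neck, with the same metrics on the remaining boundary components.
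\end{lem}

\begin{proof}
Let $\gamma_s$ be a smooth isotopy that is constant near its ends. After rescaling and applying Moser's lemma, its volume form is independent of $s$. The slices of $\Lambda^2ds^2+\gamma_s$ are then minimal, and the scalar curvature is $R_{\gamma_s}-O(\Lambda^{-2})$. Insert this collar with $\Lambda$ large, add a constant to one of the two functions, and join them by an increasing function of $s$.
\end{proof}

\begin{defn}
A compact connected manifold $W$ is \emph{admissible} if the complement of an open coordinate ball in its interior is a neck $V$ with bottom $\partial W$, whose top is round in the coordinates of the ball. It is \emph{tight} if, in addition, for every $\eta>0$ one can choose $V$ with $|\partial_+V|\le(1+\eta)|\partial_-V|$.
\end{defn}

By the disc theorem, the choice of ball does not matter. The two examples above show that $S^n$ is admissible and that $D^n$ is tight.

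\begin{prop}\label{prop-ext}
If $W$ is admissible with neck $V$, then $W$ is the compactification of an exterior region $M$ with horizon isometric to $\partial_-V$. It is Schwarzschild outside a compact set, with mass as close as we like to $\frac12(|\partial_+V|/\omega_{n-1})^{\frac{n-2}{n-1}}$. Moreover $M$ carries a function $f$ as in Lemma \ref{lem-max} that is radial on the end. Near $\partial M$ this function depends only on the distance $s$ to $\partial M$, and its level sets have $H\ge\kappa s$ for some $\kappa>0$.
\end{prop}

\begin{proof}
Let $r_0$ be the radius of the top. Attach $dt^2+r(t)^2g_{S^{n-1}}$, $t\ge0$, where
\[
2rr''=(n-2)\,\xi(t/\eta)(1-r'^2),\qquad r(0)=r_0,\quad r'(0)=0,
\]
and $\xi$ is as above. The scalar curvature is $(n-1)(n-2)(1-\xi)(1-r'^2)/r^2$, which is positive for $t<\eta$. For $t\ge\eta$ the metric is Schwarzschild of mass $\frac12r^{n-2}(1-r'^2)$, and this tends to $\frac12r_0^{n-2}$ as $\eta\to0$. Extend $f$ as an increasing function of $t$. Its level sets have $H>0$ for $t>0$.

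Let $f_1$ be the value of $f$ at $t=\eta/2$. Choose $w$ with $w(y)=y^2$ near $0$, $w'>0$ on $(0,f_1)$ and $w'=0$ on $[f_1,\infty)$. Multiply the metric by $e^{2\epsilon w(f)}$. For small $\epsilon$ we still have $R\ge0$, since $R>0$ on $\{f\le f_1\}$. By \eqref{conformal} the boundary remains minimal, $H\ge\kappa s$ near it, and $f$ is strictly mean convex in the interior. Lemma \ref{lem-max} shows that $M$ is an exterior region.
\end{proof}

Applying Lemma \ref{lem-max} to an area minimizing enclosure shows that these horizons are also outer-minimizing.

\section{Scalar-flat metrics}\label{sec-vacuum}

Scalar curvature can be lowered by $C^0$-small deformations \cite{Lohkamp}, but such deformations may create minimal hypersurfaces. We use an oscillation, modeled on a high-frequency gravitational wave, that leaves the mean curvature of every level set of $f$ unchanged. For vacuum extensions of horizons in dimension three, see \cite{MX}.

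\begin{prop}\label{prop-vac}
The exterior region in Proposition \ref{prop-ext} can be replaced by a scalar-flat one with the same compactification, changing the mass and the area of the horizon as little as we like.
\end{prop}

\begin{proof}
We will twice multiply the metric by $u^{4/(n-2)}$, where $u$ satisfies the Neumann condition on $\partial M$, is harmonic outside a fixed compact set, and tends to $1$ at infinity. Suppose that such factors tend to $1$ in $C^1_{\mathrm{loc}}$. Then $|\nabla u|=o(1)|x|^{1-n}$ on the end, so the mass converges. By \eqref{conformal}, $f$ eventually stays strictly mean convex outside any fixed collar of $\partial M$. It does so inside the collar as well, provided that $\partial_su\ge-o(1)s$ there.

\emph{Step 1: making $R$ vanish near $\partial M$.} Let $\chi_\tau(s)\in[0,1]$ equal $1$ for $s\le\tau$ and $0$ for $s\ge2\tau$. Solve $a_n\Delta u=\chi_\tau Ru$. The new scalar curvature is a positive multiple of $(1-\chi_\tau)R$. As $\tau\to0$ we have $u\to1$ in $W^{2,p}_{\mathrm{loc}}$ for every $p<\infty$.

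Let $Y$ be a vector field on $\partial M$, extended independently of $s$. Then $Yu$ satisfies the Neumann condition, and
\[
\Delta(Yu)=[\Delta,Y]u+a_n^{-1}\chi_\tau Y(Ru)\longrightarrow0\quad\text{in }L^p
\]
on a fixed collar. Hence the tangential second derivatives of $u$ tend to zero uniformly on a smaller collar. The equation now gives $\partial_s^2u\ge-o(1)$, and so $\partial_su\ge-o(1)s$. Fix a small $\tau$, and call the new metric $g$.

\emph{Step 2: absorbing the rest.} Now $R\ge0$ has compact support in the interior. The critical set of $f$ has measure zero, because $\Hess f\ne0$ on it. Cover all but a small part of $\{R>0,\ df\ne0\}$ by finitely many disjoint small balls. Working on each ball separately, we find a smooth trace-free symmetric tensor $k$, compactly supported in this set, with $k(\nabla f,\cdot)=0$, such that
\[
Q:=\tfrac18|\nabla f|^2|k|^2
\]
satisfies $0\le Q\le R$ and $\|R-Q\|_{L^p}$ is as small as we like. Here $p>n$ is fixed. The solution $u_\infty$ of $a_n\Delta u=(R-Q)u$ is then as close to $1$ as we like, in $C^1$ everywhere and in $C^2$ near $\partial M$. Fix $k$ accordingly.

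Regard $k$ as an endomorphism and set
\[
g_\lambda=g\big(\exp(\lambda^{-1}\sin(\lambda f)\,k)\,\cdot\,,\,\cdot\big).
\]
These metrics are bounded in $C^1$ and converge uniformly to $g$ as $\lambda\to\infty$. They have the same volume form as $g$, and give the same $\nabla f$ and $|\nabla f|$. So the level sets of $f$ have the same unit normal $\nu$ and the same $H=\operatorname{div}\nu$. With $N=|\nabla f|^{-1}$, the scalar curvature on the regular set is
\[
R_{\mathrm{level}}-2N^{-1}\Delta_{\mathrm{level}}N-2\partial_\nu H-H^2-|A|^2 .
\]
The first two terms converge uniformly to those of $g$, because $\sin(\lambda f)$ is constant on level sets. The second fundamental form is
\[
A_\lambda=A+\tfrac12|\nabla f|\cos(\lambda f)\,k+O(\lambda^{-1}).
\]
Thus the scalar curvatures $R_\lambda$ are uniformly bounded, are supported in a fixed compact set, and converge weakly to $R-Q\ge0$.

By Rellich's theorem, the forms $\int a_n|\nabla v|^2+R_\lambda v^2$ are uniformly coercive with respect to the Dirichlet norm for large $\lambda$. We may therefore solve $a_n\Delta_{g_\lambda}u_\lambda=R_\lambda u_\lambda$. The solutions are bounded in $W^{2,p}_{\mathrm{loc}}$, so they converge to $u_\infty$ in $C^1_{\mathrm{loc}}$. The convergence is smooth near $\partial M$, where $g_\lambda=g$ and $R_\lambda=0$. For large $\lambda$ the metric $u_\lambda^{4/(n-2)}g_\lambda$ is scalar-flat with minimal boundary, and Lemma \ref{lem-max} applies to it.
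\end{proof}

\section{Surgery in the interior}\label{sec-interior}

\subsection{Removing a tube}
Let $\nu$ be a Euclidean vector bundle of rank at least three over a closed manifold. A connection metric on its sphere bundle $S(\nu)$ with sufficiently small round fibers has positive scalar curvature. We call it a \emph{tube metric}. Its isotopy class depends only on $\nu$.

\begin{prop}\label{prop-tube}
Let $V$ be a neck, and let $K$ be a closed connected submanifold of its interior with codimension $q\ge3$. Then the complement of a tubular neighborhood of $K$ is a neck. The new boundary component belongs to the bottom, and its metric is isotopic to a tube metric. The other boundary metrics are multiplied by constants as close to $1$ as we like.
\end{prop}

\begin{proof}
Multiply the metric by $e^{2\epsilon w(f)}$, where $w$ is nondecreasing, is constant near the boundary values of $f$, and has $w'>0$ on $f(K)$. By \eqref{conformal}, $f$ becomes strictly mean convex along $K$. After replacing $f$ by $e^{Cf}$, it is $(n-1)$-convex near $K$.

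Let $r$ be the distance to $K$ and let $G=\log r+r^{1/2}$. The level sets of $r$ have $q-1$ principal curvatures equal to $1/r+O(1)$, and the others are bounded. The trace of a symmetric form over a hyperplane is at least its full trace minus its largest eigenvalue. Hence, for all $P$,
\[
\tr_P\Hess G\ \ge\ G''+(q-2)\frac{G'}{r}-O(G')\ \ge\ \tfrac14r^{-3/2}-O(r^{-1}).
\]
Choose $r_0$ so that $f$ and $G$ are both $(n-1)$-convex on $\{0<r\le r_0\}$. Let $\chi$ be a cutoff supported in $\{r<r_0\}$ and equal to $1$ on $\{r\le r_0/2\}$. For small $\eta>0$, the function $f_1=f+2\eta\chi G$ is $(n-1)$-convex on $\{0<r\le r_0\}$.

Put $f_2=\eta G-C$, with $C$ so large that $f_2<f_1-1$ near $r=r_0/2$. Since $G\to-\infty$ at $K$, we have $f_2>f_1+1$ for $r\le r_*$ when $r_*$ is small. On $\{r\le r_0/2\}$ replace $f_1$ by
\[
\tfrac12\big(f_1+f_2+h(f_1-f_2)\big),
\]
where $h$ is smooth and convex with $h(y)=|y|$ for $|y|\ge1$. The Hessian of this function dominates a convex combination of $\Hess f_1$ and $\Hess f_2$. So it is $(n-1)$-convex, and for $r\le r_*$ it is an increasing function of $r$.

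Finally, $R_r=(q-1)(q-2)r^{-2}+O(r^{-1})$ and $H_r=(q-1)r^{-1}+O(1)$. After decreasing $r_*$, Lemma \ref{lem-bend} applies with $c=1/2$. Use the bent metric for $z\ge-1$, and continue the function as one of $z$ with positive derivative. The result is a neck whose new bottom component is isometric to $\{r=2\sigma\}$. After rescaling by $(2\sigma)^{-2}$, this metric and the tube metric of fiber radius $2\sigma$ converge locally smoothly to the same product metric on $\R^{n-q}\times S^{q-1}$, uniformly over $K$. For small $\sigma$ the segment between them is therefore an isotopy.
\end{proof}

\begin{cor}\label{cor-surgery}
Admissibility and tightness of $W$ are each preserved by
\begin{enumerate}
\item surgery on a sphere $S^p$ in the interior, with $1\le p\le n-3$;
\item connected sum with an admissible manifold.
\end{enumerate}
In both cases the metric on $\partial W$ changes only by scaling.
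\end{cor}

\begin{proof}
For (1), apply Proposition \ref{prop-tube} with $K=S^p$. The new boundary is isotopic to a product of round spheres $S^p\times S^{q-1}$. This is the top of a neck $D^{p+1}\times S^{q-1}$, with a torpedo metric on the first factor and with $f$ the squared distance to $\{0\}\times S^{q-1}$. Indeed, at critical points $\Hess f$ is nonnegative of rank $p+1\ge2$, so it has positive trace on every hyperplane. Now apply Lemma \ref{lem-stack}. For (2), take $K$ to be a point, and attach the neck of the second summand to the new boundary sphere.
\end{proof}

\subsection{Review of bordism}
We need two facts from topology.

\begin{lem}\label{lem-bordism}
Let $W_0$ and $W$ be compact simply connected manifolds of dimension $n\ge5$ with the same, possibly empty, boundary. Suppose that they are spin bordant relative to the boundary, or that $W$ is not spin and they are oriented bordant relative to the boundary. Then $W$ is obtained from $W_0$ by interior surgeries on spheres $S^p$ with $1\le p\le n-3$.
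\end{lem}

\begin{proof}
As in \cite{GL}, surgery on circles and $2$-spheres changes the bordism $U$ so that it is simply connected and $(U,W)$ is $2$-connected. Then $(U,W_0)$ is $1$-connected. Since $\dim U\ge6$, handle trading \cite{Wall} removes the handles of index at most one relative to $W_0$, and then those of index at most two relative to $W$. The second step introduces only handles of index at most four relative to $W$, which have index at least two relative to $W_0$. So all remaining indices relative to $W_0$ lie between $2$ and $n-2$.
\end{proof}

The second fact provides generators. By work of S.\ Stolz \cite{Stolz} and of M.\ Kreck and Stolz \cite{KS}, every class in the kernel of $\alpha:\Omega^{\mathrm{Spin}}_n\to KO_n$ contains the total space of an $\HP^2$-bundle over a closed spin manifold, with structure group $\mathrm{PSp}(3)$. By work of S.\ F\"uhring \cite{Fuhring}, every class in $\Omega_n^{\mathrm{SO}}$, $n>0$, contains the total space of a $\CP^2$-bundle over a closed oriented manifold, with structure group $\mathrm{PU}(3)\rtimes\mathbb Z_2$. In both cases the structure group acts by isometries of the standard metric and has at most two components.

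\subsection{Admissible generators}

\begin{prop}\label{prop-gen}
Let $n\ge5$. Every class in $\Omega_n^{\mathrm{SO}}$, and every class in the kernel of $\alpha$ on $\Omega_n^{\mathrm{Spin}}$, contains an admissible manifold. In addition, $\CP^2$ is admissible.
\end{prop}

\begin{proof}
The zero class contains $S^n$. By Corollary \ref{cor-surgery}(2), it suffices to treat a bundle $E\to B^k$ as above with $B$ connected. Write $\FP^2$ for the fiber. We first show that, after a bordism, $E$ has the following property.

\begin{itemize}
\item[$(*)$] There is a closed connected submanifold $K\subset E$ of codimension at least three, with tubular neighborhood $D(\nu)$, such that $E\setminus\operatorname{int}D(\nu)$ is a neck with empty bottom whose top is isotopic to a tube metric.
\end{itemize}

\emph{Case 1: $k\le3$.} Since $\Omega_6^{\mathrm{SO}}=\Omega_7^{\mathrm{SO}}=0$, we may assume that $k=1$ if the fiber is $\CP^2$. As $\HP^2$ is $3$-connected, the bundle has a section $K$ in either case. Its structure group reduces to the stabilizer $\Gamma$ of a point $o\in\FP^2$.

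Let $r$ be the distance from the projective line that forms the cut locus of $o$. For small $r$ the level sets have $H_r>0$. They are Berger spheres with short Hopf fibers, so $R_r>0$. By \eqref{bend}, a concave function $r(z)$ that equals $z$ near $0$ and soon becomes constant gives a metric of positive scalar curvature. With $f=z^2$ this makes the complement of a ball about $o$ into a neck, since $\Hess f$ is nonnegative of rank at least two at critical points. Lengthen the Hopf fibers until the sphere is round, using a collar as in Lemma \ref{lem-stack}. No diffeomorphisms are needed there, because these metrics are homogeneous. We obtain a $\Gamma$-invariant neck with round top. In particular $\FP^2$ is admissible.

Give the associated bundle of necks over $B$ a connection metric with small fibers. It has $R>0$. Since $\Hess f$ vanishes on pairs of horizontal vectors, the level sets of $f$ have the same mean curvature as in the fiber. At critical points $\Hess f$ is still nonnegative of rank at least two. The top carries a tube metric, which proves $(*)$.

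\emph{Case 2: $k\ge4$.} Choose a handle decomposition of $B$ with one $0$-handle. After sliding the $1$-handles, the bundle is trivial over all but at most one of the corresponding circles. Perform surgery on the circles over which it is trivial, with framings that respect the spin structure in the spin case. The bundle extends over the trace, so the bordism class of $E$ is unchanged. Each surgery replaces a boundary summand $S^1\times D^{k-1}$ by $D^2\times S^{k-2}$, and hence a $1$-handle by a $(k-2)$-handle. Now $B=B_0\cup B_1$, where $B_1$ is $D^k$ or $S^1\times D^{k-1}$. Turning the other handles upside down, we see that $B_0$ is built from handles of index at most $k-2$.

Let $f$ be a corresponding Morse function on $B_0$, maximal on the boundary. Choose a metric for which Definition \ref{def-neck}(1) holds. At each critical point $\Hess f$ has at least two positive eigenvalues. We choose the metric there to make two of them so large that the trace on every hyperplane is positive. Multiply the metric by $e^{2\Lambda w(f)}$, where $w'\ge0$ vanishes near the maximum value and $w'(f)=1$ outside the product collar. For large $\Lambda$, \eqref{conformal} shows that all level sets have $H\ge0$.

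Give $E|_{B_0}$ a connection metric with small fibers, using a connection that is pulled back from the core of $B_1$ over a neighborhood of $B_1$. Then $R>0$. Pulling back $f$ does not change the mean curvature of its level sets, and at critical points it only adds zero eigenvalues to the Hessian. So $E|_{B_0}$ is a neck. Let $K$ be the part of $E$ over the core point or circle of $B_1$. Then $E|_{B_1}=K\times D^q$ with $q\ge k-1\ge3$. With the fibers small enough, deforming the metric on $\partial B_1$ gives an isotopy from the top to a product $K\times S^{q-1}$ in which $K$ has positive scalar curvature. Shrinking the sphere gives a tube metric. This proves $(*)$.

\emph{Conclusion.} Let $Y$ be the double of $D(\nu)$. It bounds $D(\nu)\times[0,1]$, as a spin manifold in the spin case. Perform surgeries on circles in the second half of $Y$ to obtain a simply connected $Y'$. In the spin case choose the framings to respect the spin structure. In the oriented case make $Y'$ non-spin by one more surgery on a trivial circle. By Lemma \ref{lem-bordism} with $W_0=S^n$ and by Corollary \ref{cor-surgery}, $Y'$ is admissible.

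Remove the first half $D(\nu)$ from $Y'$ by Proposition \ref{prop-tube}, and attach the neck in $(*)$ by Lemma \ref{lem-stack}. The result is admissible. It is obtained from $E$ by the same surgeries on circles, so it is bordant to $E$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm-closed} and \ref{thm-round}}

\begin{proof}[Proof of Theorem \ref{thm-closed}]
Clearly (2) implies (1). Lemma \ref{lem-nec} and the Lichnerowicz--Hitchin theorem show that (1) implies (3). Assume (3) and $n\ge5$. By Proposition \ref{prop-gen}, $X$ is bordant to an admissible manifold $X_0$, in the spin sense if $X$ is spin and in the oriented sense otherwise. By Proposition \ref{prop-ext} and Lemma \ref{lem-nec}, $X_0$ is simply connected. So $X$ is admissible by Lemma \ref{lem-bordism} and Corollary \ref{cor-surgery}. Now (2) follows from Propositions \ref{prop-ext} and \ref{prop-vac}.

For $n=4$, condition (3) says that $X$ is simply connected and has signature zero if it is spin. By the theorems of Donaldson and Freedman, $X$ is homeomorphic to $S^4$ or to a connected sum of copies of $\CP^2$, $\overline{\CP^2}$ and $S^2\times S^2$. The last of these is obtained from $S^4$ by surgery on a circle. All such sums are therefore admissible.
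\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-round}]
Necessity follows from Lemma \ref{lem-nec}. Conversely, we have just seen that $X$ is admissible. By Corollary \ref{cor-surgery}, $D^n\#X$ is tight with round bottom. Apply Proposition \ref{prop-ext}.
\end{proof}

\section{Surgery on the horizon}\label{sec-horizon}

To prove Theorem \ref{thm-horizon} we must change the topology of the level sets while keeping their area almost constant. The idea is to hide the change inside a tiny extra boundary sphere, and then to fill that sphere in.

\subsection{Junctions}
Let $N_-$ and $N_+$ be closed connected Riemannian $(n-1)$-manifolds with scalar curvature at least $R_0>0$. On each of them let $x$ be the distance to a closed submanifold whose normal injectivity radius exceeds $1$. Assume that for $0<x\le1$ the level sets of $x$ have nonnegative scalar curvature $R_x$, and that their principal curvatures satisfy
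\begin{equation}\label{core}
0\le x\kappa_i\le1,\qquad xH_x=\textstyle\sum_i x\kappa_i\ge c
\end{equation}
for some $c\in(0,1]$. Assume also that the regions $\{x\ge\sigma\}$ of $N_-$ and $N_+$ are identified by an isometry preserving $x$.

Put $\rho=\sqrt{t^2+x^2}$. Remove $\{\rho\le\sigma\}$ from the products $[-2,0]\times N_-$ and $[0,2]\times N_+$, and glue what remains along $t=0$. This gives a smooth Riemannian manifold $J$. Let $L$ be the hypersurface $\{\rho=2\sigma\}$ with its induced metric.

\begin{prop}\label{prop-junction}
Given $n,R_0,c$ and $\eta>0$, the following holds for all sufficiently small $\sigma$. The manifold $\{\rho\ge2\sigma\}\subset J$ can be made into a neck with bottom $N_-\sqcup L$ and top $N_+$. The metric on $L$ is the given one, and those on $N_\pm$ are multiplied by constants within $\eta$ of $1$.
\end{prop}

\begin{proof}
Below, $C$ depends only on $n$. On $\{\rho\le1\}$ we have $|\nabla\rho|=1$. The eigenvalues of $\Hess(\rho^2/2)$ are $1,1$, on the span of $\partial_t$ and $\partial_x$, and the numbers $x\kappa_i$. Put $\beta=1-c/2$. The eigenvalues of $\Hess\rho^\beta$ are $\beta\rho^{\beta-2}$ times $\beta-1$, $1$ and $x\kappa_i$. Discarding the largest and using \eqref{core}, we get
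\begin{equation}\label{rhobeta}
\tr_P\Hess\rho^\beta\ \ge\ \beta\rho^{\beta-2}(\beta-1+c)\ \ge\ \tfrac c4\rho^{\beta-2}\qquad\text{for all }P.
\end{equation}
The level sets of $\rho$ have mean curvature $H_\rho=(1+xH_x)/\rho\le(n-1)/\rho$. The Gauss equations for the level sets of $\rho$ and of $x$ give
\begin{equation}\label{Rrho}
R_\rho=\frac{t^2}{\rho^2}R_{N_\pm}+\frac{x^2}{\rho^2}R_x+\frac{2xH_x}{\rho^2}\ \ge\ \frac{cH_\rho}{\rho}.
\end{equation}
These inequalities extend to $x=0$ by continuity.

Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Fix a nondecreasing $w$ with $w(t)=t$ on $[-1,1]$ that is constant near $t=\pm2$. Multiply the metric by $e^{2\varphi}$ and use the function $f$, where
\[
\varphi=\epsilon\,w(t)\chi(4\rho),\qquad f=e^t+\kappa\epsilon\,(1-\chi(2\rho))\rho^\beta ,
\]
and $\kappa,\epsilon\in(0,1)$. Since $\|\varphi\|_{C^2}\le C\epsilon$, the scalar curvature stays positive for small $\epsilon$, and the boundary metrics are scaled by factors near $1$. Note that $\Hess e^t\ge0$. Also $\partial_t\varphi\ge0$, because $\partial_t\rho=t/\rho$. Let $\mathcal Q$ be the right side of \eqref{conformal}.

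Where $\rho\ge1$ we have $df\ne0$ and $\mathcal Q\ge0$. Where $1/2\le\rho\le1$ we have $\varphi=\epsilon t$, so $\mathcal Q\ge(n-1)\epsilon/e-C\kappa\epsilon$. Fix $\kappa$ to make this positive. Where $\rho\le1/2$, \eqref{rhobeta} gives
\[
\mathcal Q\ \ge\ \kappa\epsilon\left(\tfrac c4\rho^{\beta-2}-C\epsilon\rho^{\beta-1}\right).
\]
Fix $\epsilon$ so small that this is positive too.

Next let $r_*\le1/8$, and replace the term $e^t$ in $f$ by $1+(e^t-1)\chi(\rho/r_*)$. The change takes place in $\{\rho\le2r_*\}$, where $\varphi=0$, and the Hessian of the new term is bounded there by $C/r_*$. Since $\beta<1$, \eqref{rhobeta} shows that $f$ is $(n-1)$-convex in this region if $r_*$ is small. Now $f$ is an increasing function of $\rho$ on $\{\rho\le r_*\}$.

By \eqref{Rrho} and $H_\rho\ge1/\rho$, we may also choose $r_*$ so that $R_\rho\ge R_0+cH_\rho/(2\rho)$ for $\rho\le r_*$. None of these choices depends on $\sigma$ or on $N_\pm$. For small $\sigma$, Lemma \ref{lem-bend} turns $L$ into a product boundary, and we continue $f$ as a function of $z$ with positive derivative.
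\end{proof}

\subsection{Doubly warped models}
Let $p\ge1$, $q\ge3$ and $p+q=n-1$. The metric
\begin{equation}\label{dw}
dx^2+a(x)^2g_{S^p}+b(x)^2g_{S^{q-1}}
\end{equation}
has scalar curvature
\begin{equation}\label{dwR}
R_a+\frac{q-1}{b^2}\Big((q-2)(1-b'^2)-2b\,\Delta_ab\Big),\qquad \Delta_ab=b''+p\,\frac{a'b'}{a}.
\end{equation}
Here $R_a=-2pa''/a+p(p-1)(1-a'^2)/a^2$, which is nonnegative if $a$ is concave with $0\le a'\le1$.

For small $\theta>0$ we define two models on $0\le x\le2$, of the form $a=\sigma\bar a(x/\sigma)$ and $b=\sigma\bar b(x/\sigma)$. In both, $\bar a(y)$ equals the same constant $\ell$ for $y\ge1$, and $\bar b(y)=\theta(1+y)$ for $y\ge1$. Thus they agree for $x\ge\sigma$.

\begin{itemize}
\item The \emph{disc model} lives on $S^p\times D^q$. Here $\bar a\equiv\ell$, and $\bar b$ is concave with $\bar b=\sin y$ near $0$.
\item The \emph{handle model} lives on $D^{p+1}\times S^{q-1}$. Here $\bar a$ is a fixed concave function with $\bar a=y$ near $0$ and $\bar a'>0$ on $[0,1)$. The function $\bar b/\theta$ is a fixed convex function equal to $3/2$ near $0$.
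\end{itemize}

In the handle model $0\le b'\le\theta$ and $0\le b\Delta_ab\le C\theta^2$, with $C$ independent of $\sigma$ and $\theta$. Fix $\theta\le1/4$ so small that
\begin{equation}\label{margin}
(q-2)(1-b'^2)>2b\max\{\Delta_ab,0\}
\end{equation}
holds there with a margin of $1/2$. By \eqref{dwR} and scaling, both models have $R\ge1$ for small $\sigma$. Their level sets are products of round spheres. The numbers $x\kappa_i$ are $y\bar a'/\bar a$ and $y\bar b'/\bar b$ at $y=x/\sigma$, and they lie in $[0,1]$. Their sum extends to a positive continuous function of $y\in[0,\infty]$. Hence \eqref{core} holds with $c$ independent of $\sigma$.

\begin{lem}\label{lem-round}
Consider a metric \eqref{dw} on $S^{n-1}$, with $0\le x\le T$, $a(0)=0$ and $b(T)=0$. Suppose that $a$ is concave and nondecreasing. Suppose that for some $x_0$ the function $b$ is nondecreasing and satisfies \eqref{margin} on $[0,x_0]$, and is concave and nonincreasing on $[x_0,T]$, with $b'''(T)\ne0$. Then the metric is isotopic to a round one through metrics of the form \eqref{dw}.
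\end{lem}

\begin{proof}
Let $\zeta$ be concave and nondecreasing, equal to the identity near $0$ and constant on $[b(0),\infty)$. Put $b_s=(1-s)b+s\zeta(b)$. Then $b_s\le b$, $|b_s'|\le|b'|$ and $\Delta_ab_s\le\max\{\Delta_ab,0\}$, so \eqref{margin} persists on $[0,x_0]$. On $[x_0,T]$ the function $b_s$ stays concave and nonincreasing, and it is unchanged near $T$. So \eqref{dwR} is positive for all $s$.

At $s=1$ both functions are concave on $[0,T]$, with $a'\ge0\ge b'$ and $b'''(T)>0$. These conditions imply that \eqref{dwR} is positive. They are preserved, as are the conditions for smoothness, under linear interpolation to $\frac{2T}\pi\sin\frac{\pi x}{2T}$ and $\frac{2T}\pi\cos\frac{\pi x}{2T}$.
\end{proof}

\begin{cor}\label{cor-trace}
Suppose that in Proposition \ref{prop-junction} one of $N_\pm$ contains the disc model and the other contains the handle model. Then the trace of the surgery relating them is a neck with bottom $N_-$ and top $N_+$, whose metrics are multiplied by constants within $\eta$ of $1$.
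\end{cor}

\begin{proof}
The metric on $L$ is doubly warped in an arclength parameter $s\in[0,2\pi\sigma]$, with $x=2\sigma\sin(s/2\sigma)$. We use the handle model on the first half of this interval and the disc model on the second. Since $x(s)$ is concave with $|x'|\le1$, the hypotheses of Lemma \ref{lem-round} hold, with the midpoint as $x_0$. By Lemma \ref{lem-stack} we may fill in $L$ with a torpedo disc.

The isotopy is invariant under $\mathrm O(p+1)\times\mathrm O(q)$. So the filled region $\{\rho\le1\}$ is the standard ball in $\R^{p+1}\times\R^q$, with its boundary divided into $D^{p+1}\times S^{q-1}$ and $S^p\times D^q$ in the standard way. The resulting manifold is therefore the trace.
\end{proof}

\subsection{Handlebodies}

\begin{prop}\label{prop-handlebody}
Let $Z$ be a compact connected oriented manifold of dimension $n\ge5$ built from handles of index at most $n-3$. Then $Z$ is bordant, relative to its boundary, to a tight simply connected manifold. If $Z$ is spin, the bordism can be taken to be spin.
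\end{prop}

\begin{proof}
We may assume that there is one $0$-handle. As in the proof of Proposition \ref{prop-gen}, surgery on circles replaces each $1$-handle by a trivially attached $(n-2)$-handle. We choose the framings to respect the spin structure if there is one. The resulting manifold $W_0$ is simply connected.

We build a neck on the complement of the $0$-handle, working downward from the round sphere one handle at a time. Suppose that the current bottom $N$ has a metric $\gamma$ of positive scalar curvature. By Lemma \ref{lem-stack}, it suffices to make the trace of the next surgery into a neck whose top is isotopic to $\gamma$ and whose ratio of top to bottom area is as close to $1$ as we like.

\emph{The trivial $(n-2)$-handles.} The new bottom is $N\#(S^1\times S^{n-2})$. Take $p=1$ and $q=n-2$. Continue both models beyond $x=2$ in the same way, keeping $a$ constant and letting $b$ return concavely to zero, ending in a spherical cap. The disc model closes up to $S^1\times S^{n-2}$. The handle model closes up to $S^{n-1}$, with a metric isotopic to a round one by Lemma \ref{lem-round}. The continuation can be chosen so that both have a positive lower bound on scalar curvature independent of $\sigma$.

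Form the Gromov--Lawson connected sum of each with $(N,\gamma)$, at the same point of $\{x>2\}$. By Lemma \ref{lem-bend} this can be done while keeping a lower bound $R_0>0$ independent of $\sigma$. Call the results $N_-$ and $N_+$ respectively. The isotopy class of such a connected sum depends only on those of the summands, and the round sphere is neutral; see \cite{EF}. Hence $N_+$ is isotopic to $(N,\gamma)$. Apply Corollary \ref{cor-trace}. The areas of $N_\pm$ are bounded below and differ by $O(\sigma^{n-1})$, so the ratio is as required.

\emph{The handles of index $p+1$, with $2\le p+1\le n-3$.} The attaching region is $S^p\times D^q\subset N$ with $q\ge3$. By the Gromov--Lawson--Chernysh theorem \cite{EF}, $\gamma$ is isotopic to a metric that restricts to this region as the product of the unit sphere $S^p$ with a torpedo metric of radius $1$.

We change this metric further inside the region, keeping the form \eqref{dw}. First insert a long cylinder on which $b=1$, and along which $a$ decreases inward from $1$ to $\sigma\ell$. If $\log a$ varies slowly enough, then $R\ge1$ there. Then replace the torpedo function by a concave $b\le1$ that agrees with the disc model for $x\le2$. Both changes are realized by isotopies: in the first we lower the inner value of $a$ gradually, and in the second we interpolate linearly between concave functions. Call the result $N_+$. Its scalar curvature and its area have positive lower bounds independent of $\sigma$.

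Replacing the disc model by the handle model performs the surgery and defines $N_-$. Corollary \ref{cor-trace} applies, and the ratio of areas is again as close to $1$ as we like.
\end{proof}

\subsection{Proof of Theorem \ref{thm-horizon}}

\begin{proof}
Clearly (2) implies (1), and (1) implies (3) by Lemma \ref{lem-nec}. Assume (3). By Propositions \ref{prop-ext} and \ref{prop-vac}, it suffices to show that $W$ is tight.

Let $\Sigma=\partial Z$, where $Z$ is built from handles of index at most $n-3$. Then $Z$ is obtained from a collar of $\Sigma$ by attaching handles of index at least three. So the orientation that $W$ induces on $\Sigma$ extends over $Z$, and so does the spin structure if $W$ is spin.

Suppose first that $W$ is spin. If $n=5$, then $W\cup_\Sigma(-Z)$ is a spin boundary because $\Omega_5^{\mathrm{Spin}}=0$. If $n\ge6$, represent its class by a $2$-connected manifold $X$. The complement of a ball in $X$ is built from handles of index at most $n-3$, so we may replace $Z$ by $Z\#X$. In either case $Z$ is now spin bordant to $W$ relative to $\Sigma$. Apply Proposition \ref{prop-handlebody} to each component of $Z$, and let $W_0$ be the connected sum of the results. It is simply connected and spin bordant to $W$ relative to $\Sigma$, and it is tight by Corollary \ref{cor-surgery}.

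If $W$ is not spin, apply Proposition \ref{prop-handlebody} to the components of $Z$ and form their connected sum $W_1$. By Proposition \ref{prop-gen}, the oriented class of $W\cup_\Sigma(-W_1)$ contains an admissible manifold $X$. Then $W_0=W_1\#X$ is tight, simply connected, and oriented bordant to $W$ relative to $\Sigma$.

In both cases Lemma \ref{lem-bordism} and Corollary \ref{cor-surgery} show that $W$ is tight.
\end{proof}

\section{Further Remarks}

\subsection{Examples}

\begin{example}
The group $KO_n$ vanishes for $n\equiv3,5,6,7\pmod 8$. In these dimensions, with $n\ge5$, every closed simply connected manifold with a point removed carries time-symmetric asymptotically flat vacuum initial data with no closed minimal hypersurface.
\end{example}

\begin{example}
Let $X$ be the product of two K3 surfaces, so that $\hat A(X)=4$. By Theorems \ref{thm-closed} and \ref{thm-round}, $X$ does not arise from an exterior region whose horizon is empty or round. By Theorem \ref{thm-horizon}, the complement of a ball in $X$ does compactify scalar-flat exterior regions with horizon diffeomorphic to $S^7$, and with $\madm/m_0$ arbitrarily close to $1$.
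\end{example}

\begin{example}
Every finitely presented group is the fundamental group of the boundary of an oriented $n$-dimensional handlebody with handles of index at most two, for each $n\ge5$. So the horizons in Theorem \ref{thm-horizon} have arbitrary finitely presented fundamental groups.
\end{example}

\subsection{Contrasting with stability}
Our results are compatible with stability theorems like that of \cite{Dong}, in which the neck is discarded. Indeed, for tight $W$ the metrics of Proposition \ref{prop-ext} are exactly Schwarzschild outside a sphere whose area is at most $(1+\delta)|\partial M|$. The results do rule out a description of the whole manifold by a single topological model, as in \cite{LS}. For the horizons of Theorem \ref{thm-horizon}, neither near-equality in \eqref{penrose} nor the vacuum condition says anything about the topology of $M$ beyond what follows from Definition \ref{def-ext}.

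\subsection{Open problems}
For $n=4$ we obtain only homeomorphism types. It is not known which smooth simply connected $4$-manifolds admit positive scalar curvature.

Theorem \ref{thm-horizon} does not cover every horizon. Our necks are assembled from isotopies, surgeries and explicit bundles, and we do not know how to give an arbitrary cobordism of positive scalar curvature a mean convex function. The following question refines one asked in \cite{DL}.

\begin{ques}
Let $W$ be a compact simply connected manifold of dimension $n\ge5$, with a metric of positive scalar curvature that is a product near the boundary. Is $W$ the compactification of an exterior region?
\end{ques}

\end{document}
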